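\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathscr L}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\grmod}{grmod}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\Projn}{Proj_{nc}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\uExt}{\operatorname{\underline{Ext}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
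\numberwithin{equation}{section}

\begin{document}

\title[The nine noncommutative Calabi-Yau conics]
{A Short Classification of Noncommutative Conics in Calabi-Yau Quantum
Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Matsuno and Mori proved that Calabi-Yau quantum projective planes contain
exactly nine noncommutative conics, whether one counts the graded algebras $A$
or the noncommutative schemes $\Projn A$. We give a short proof which does not
use the classification of the ambient planes. An identity for the adjugate of a
$3\times 3$ matrix shows that $A$ is either commutative or dual to a pencil of
conics, and Serre duality recovers $A$ from $\Projn A$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. A conic
in $\PP^2$ is determined up to isomorphism by the rank of its equation, so there
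are three of them. This paper concerns the corresponding count in a quantum
projective plane.

\begin{definition}
A \emph{$3$-dimensional quantum polynomial algebra} is a noetherian connected
graded algebra $S$, generated by $S_1$, with global dimension $3$ and Hilbert
series $(1-t)^{-3}$, such that $\uExt^i_S(k,S)$ is $k(3)$ for $i=3$ and zero
otherwise. It is \emph{Calabi-Yau} if the bimodule $\Ext^i_{S^e}(S,S^e)$ is
isomorphic to $S$ for $i=3$ and zero otherwise. A \emph{noncommutative conic}
is a graded algebra $A=S/(f)$, where $S$ is such a Calabi-Yau algebra and
$0\neq f\in Z(S)_2$.
\end{definition}

Let $\tails A$ be the category $\grmod A$ of finitely generated graded right
$A$-modules modulo the finite dimensional ones, and write $\cM$ for the image of
a module $M$. Following \cite{AZ}, put $\Projn A=(\tails A,\cA)$. An isomorphism
$\Projn A\cong\Projn A'$ is an equivalence of categories sending $\cA$ to an
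object isomorphic to $\cA'$. We take equivalences to be $k$-linear, although
this does not matter (Remark \ref{rem.linear}). Set
\[
S^{(\alpha,\beta,0)}=k\langle x,y,z\rangle/
(yz+zy+\alpha x^2,\ zx+xz+\beta y^2,\ xy+yx),
\]
and $k_{-1}[X,Y]=k\langle X,Y\rangle/(XY+YX)$. We give a new proof of the main
result of Hu, Matsuno and Mori \cite[Corollary 3.8, Theorem 5.11]{HMM}.

\begin{theorem}[Theorems \ref{thm.A} and \ref{thm.Proj}]\label{thm.main}
The nine algebras in Table \ref{tab} are noncommutative conics, and every
noncommutative conic is isomorphic as a graded algebra to exactly one of them.
For noncommutative conics $A$ and $A'$, we have $\Projn A\cong\Projn A'$ if and
only if $A\cong A'$. Hence there are exactly nine isomorphism classes of
algebras $A$, and exactly nine of noncommutative schemes $\Projn A$.
\end{theorem}

\begin{table}[ht]
\caption{The nine conics. The last two columns are explained in Section
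\ref{sec.EC}.}\label{tab}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l|}\hline
$A$ & $C(A)$ & $E_A$\\ \hline\hline
$k[x,y,z]/(x^2)$ & $k_{-1}[X,Y]/(X^2,Y^2)$ & a line\\
$k[x,y,z]/(x^2+y^2)$ & $k_{-1}[X,Y]/(X^2-1,Y^2)$ & two lines\\
$k[x,y,z]/(x^2+y^2+z^2)$ & $M_2(k)$ & a smooth conic\\ \hline
$S^{(0,0,0)}/(x^2)$ & $k[X,Y]/(X^2,Y^2)$ & a line\\ \hline
$S^{(1,0,0)}/(z^2)$ & $k[u]/(u^4)$ & $1$ point\\
$S^{(1,8,0)}/(3x^2+12y^2+z^2)$ & $k[u]/((u+1)^3(u-3))$ & $2$ points\\
$S^{(1,0,0)}/(x^2+z^2)$ & $k[u]/((u^2-1)^2)$ & $3$ points\\
$S^{(1,0,0)}/(x^2+y^2+z^2)$ & $k[u]/(u^2(u^2-2))$ & $4$ points\\
$S^{(1,0,0)}/(y^2+z^2)$ & $k[u]/(u^4-1)$ & $6$ points\\ \hline
\end{tabular}
\end{table}

The proof in \cite{HMM} starts from the list of all Calabi-Yau quantum planes
and finds, type by type, those with $Z(S)_2\neq0$. It then computes a
$4$-dimensional algebra $C(A)$ in every case, with a separate analysis for
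Sklyanin algebras. Finally it shows that $\Projn A$ determines $C(A)$, using
theorems of Orlov, Smith--Van den Bergh and Rickard. The noncommutative members
of the list have since been studied through graded Clifford algebras in
\cite{HM} and \cite{BBG}. Hu, Mori and Wu \cite{HMW} removed the Calabi-Yau
hypothesis, by explicit calculation of central elements together with the
classification of $4$-dimensional Frobenius algebras in \cite{HMTW}. We do not
treat that more general setting.

Our proof needs neither a list of planes nor the algebra $C(A)$. It has three
steps.
\begin{enumerate}
\item If the superpotential of $S$ is not symmetric, then $A$ is commutative
(Lemma \ref{lem.key}). This is the main new argument, and it is a single matrix
computation valid for all $S$.
\item If the superpotential is symmetric, then $A$ is given by a pencil of
conics. There is one pencil for each of the five partitions of $4$, and one
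more.
\item Serre duality recovers the shift functor on the objects $\cA(-n)$, and
hence $A$, from $\Projn A$. This step is independent of the other two.
\end{enumerate}
The invariants $C(A)$ and $E_A$ of \cite[Theorem 4.14]{HMM} can then be read off
from the pencil. We do this in Section \ref{sec.EC}, which is not used in the
proof of Theorem \ref{thm.main}.

Several ingredients come from earlier work. The splitting of the superpotential
into symmetric and alternating parts, and its link with Jacobian Poisson
brackets, are taken from Mori and Smith \cite{MS}. The matrix $M$ in Lemma
\ref{lem.key} is the one whose determinant defines the point scheme in
\cite{ATV}. Lemma \ref{lem.sym} is known from the normal forms of symmetric
superpotentials (\cite{MS}, \cite[Lemma 3.6]{H}), and we prove it without them.
The passage to pencils appears in \cite{H} and \cite[Corollary 3.9]{HMM}, and
the classification of pencils is classical \cite[Chapter XIII]{HP}. Step (3)
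adapts the reconstruction of the anticanonical ring by Bondal and Orlov
\cite{BO}; see Mizuno \cite{Mi} for a noncommutative version of their theorem.

\section{Preliminaries}

We recall three standard facts. Products in the tensor algebra $T(V)$ are
written by juxtaposition, and $\Sym^nV\subset V^{\otimes n}$ is the space of
symmetric tensors.

\begin{lemma}[{\cite{ATV}, \cite[Theorem 3.9]{ATV2}, \cite[Theorem 3.1]{Bo},
\cite[Theorem 4.4]{MS2}}]\label{lem.pot}
A $3$-dimensional quantum polynomial algebra is a Koszul domain $S=T(V)/(R)$,
where $R\subset V^{\otimes2}$ and $\dim V=\dim R=3$. The space $VR\cap RV$ is
spanned by one tensor $\omega=\sum\omega_{ijl}x_ix_jx_l$, where $x_1,x_2,x_3$ is
a basis of $V$, and the elements
\[
r_i=\sum_{j,l}\omega_{ijl}x_jx_l\qquad(i=1,2,3)
\]
form a basis of $R$. The algebra $S$ is Calabi-Yau if and only if
$\omega_{ijl}=\omega_{jli}$ for all $i,j,l$.
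\end{lemma}

We call $\omega$ the \emph{superpotential} of $S$. For graded modules, $\Hom$
and $\Ext$ refer to maps of degree zero, while $\uHom$ and $\uExt$ collect all
degrees. We write $(-)^*$ for the graded $k$-dual and
$H^i_\fm(M)=\varinjlim\uExt^i_A(A/A_{\geq n},M)$ for local cohomology.

\begin{lemma}[{\cite[Proposition 7.2, Lemma 8.2]{AZ}}]\label{lem.AZ}
Let $A$ be a graded quotient of a noetherian connected graded algebra $S$, and
let $M\in\grmod A$. Then $H^i_\fm(M)$ is the same over $A$ and over $S$. There
are an exact sequence and an isomorphism of graded right $A$-modules, natural in
$M$,
\begin{gather*}
0\to H^0_\fm(M)\to M\to\bigoplus_{n\in\ZZ}\Hom(\cA(-n),\cM)\to H^1_\fm(M)\to0,\\
\bigoplus_{n\in\ZZ}\Ext^1(\cA(-n),\cM)\cong H^2_\fm(M).
\end{gather*}
Here $a\in A_m$ acts by composition with the left multiplication
$a:\cA(-n-m)\to\cA(-n)$.
\end{lemma}

\begin{lemma}[{Local duality, \cite[Theorem 5.1, Section 8]{VdB}; see also
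\cite[Section 3]{RRZ}}]\label{lem.LD}
Let $S$ be a $3$-dimensional Calabi-Yau quantum polynomial algebra. There are
isomorphisms of graded left $S$-modules
$H^i_\fm(M)^*\cong\uExt^{3-i}_S(M,S(-3))$, natural in $M\in\grmod S$.
\end{lemma}

The Calabi-Yau condition is what ensures that no Nakayama automorphism twists
the left module structure in Lemma \ref{lem.LD}.

\section{Classification of the algebras $A$}

In this section $A=S/(f)$ is a noncommutative conic, and we use the notation of
Lemma \ref{lem.pot}. Since $\omega$ is invariant under cyclic permutations, it
is the sum of a symmetric and an alternating tensor:
\[
\omega_{ijl}=s_{ijl}+\lambda\epsilon_{ijl},
\]
where $s$ is symmetric, $\epsilon$ is the Levi-Civita symbol and $\lambda\in k$.

\begin{lemma}\label{lem.key}
If $\lambda\neq0$, then $A\cong k[x,y,z]/(q)$ for a nonzero quadratic form $q$.
\end{lemma}

\begin{proof}
Rescale $\omega$ so that $\lambda=1$. The skew parts of $r_1,r_2,r_3$ are the
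three commutators of the generators, so we may represent $f$ by a symmetric
tensor $\sum f_{ij}x_ix_j$. Let $t=(t_1,t_2,t_3)$ be commuting variables, and
put
\[
g_i=\sum_jf_{ij}t_j,\qquad h_i=\sum_{j,l}s_{ijl}t_jt_l,\qquad
q=t\cdot g\neq 0,\qquad F=t\cdot h,
\]
so that $\nabla q=2g$ and $\nabla F=3h$. It suffices to show that every $h_i$
lies in $kq$. For then the symmetric part of every $r_i$ lies in $kf$, so the
relations of $A$ are spanned by $f$ and the commutators.

Let $M$ be the matrix with entries $M_{il}=\sum_j\omega_{ijl}t_j$, and let $N$
be its adjugate. Define a linear map $\phi:V^{\otimes3}\to k[t_1,t_2,t_3]$ by
\[
\phi(x_ix_jx_l)=N_{li}\,t_j-\tfrac12\epsilon_{ijl}\det M.
\]
We have $r_m=\sum\omega_{mjl}x_jx_l=\sum\omega_{ijm}x_ix_j$ and
$\sum_{j,l}\omega_{mjl}\epsilon_{njl}=2\delta_{mn}$. Therefore
\begin{align*}
\phi(x_nr_m)&=(MN)_{mn}-\delta_{mn}\det M=0,\\
\phi(r_mx_n)&=(NM)_{nm}-\delta_{mn}\det M=0,
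\end{align*}
and $\phi$ factors through $S_3$. As $f$ is central and symmetric,
\begin{equation}\label{eq.central}
0=\phi(x_nf-fx_n)=\big((N^{\mathsf T}-N)g\big)_n\qquad(n=1,2,3).
\end{equation}
Now
\[
M=H+\begin{pmatrix}0&-t_3&t_2\\ t_3&0&-t_1\\ -t_2&t_1&0\end{pmatrix},
\]
where $H_{il}=\sum_js_{ijl}t_j$ is symmetric and $Ht=h$. Hence
\begin{align*}
N_{12}-N_{21}&=M_{13}M_{32}-M_{23}M_{31}+(M_{21}-M_{12})M_{33}\\
&=2(H_{31}t_1+H_{32}t_2+H_{33}t_3)=2h_3,
\end{align*}
and likewise after a cyclic shift of the indices. So \eqref{eq.central} says
that $h\times g=0$. Then $qh-Fg=t\times(h\times g)=0$, whence
\[
\nabla(F^2/q^3)=6F(qh-Fg)/q^4=0.
\]
Thus $F^2/q^3$ is constant. By unique factorization, either $F=0$, or $q=\ell^2$
and $F\in k\ell^3$ for a linear form $\ell$. In both cases
$h_i=\frac13\partial F/\partial t_i\in kq$.
\end{proof}

The equation $h\times g=0$ says that $q$ is a Casimir element of the Jacobian
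Poisson bracket defined by $F$. We turn to the symmetric case.

\begin{lemma}\label{lem.sym}
If $\lambda=0$, then $R\subset\Sym^2V$ and $Z(S)_2=\Sym^2V/R$.
\end{lemma}

\begin{proof}
The inclusion is clear. Consider the map
\[
V\otimes\Sym^2V\to V^{\otimes3},\qquad v\otimes g\mapsto vg-gv.
\]
Its kernel is $\Sym^3V$, so its rank is $18-10=8$. The kernel of its restriction
to $V\otimes R$ lies in $VR\cap RV=k\omega$, so the restriction has rank at
least $9-1=8$. The two images therefore coincide and lie in $VR+RV$. That is,
every symmetric tensor is central in $S$.

It remains to see that a nonzero skew tensor $c$ is not central. As $\dim V=3$,
we can write $c=xy-yx$ with $x,y\in V$. If $c$ were central, then
$2xc=xc+cx=x^2y-yx^2=0$ in $S$. This is impossible, because $c\notin R$ and $S$
is a domain.
\end{proof}

Write the basis of $V$ as $x,y,z$, and a general vector as $g=ux+vy+wz$. We
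identify the space $k[u,v,w]_2$ of quadratic forms on $V$ with the dual of
$\Sym^2V$, by $\langle G,g\otimes g\rangle=G(g)$. A \emph{pencil} is a
$2$-dimensional subspace $L\subset k[u,v,w]_2$ whose base scheme
$Z_L\subset\PP^2$ is finite. Put
\[
A_L=T(V)/(L^\perp),\qquad L^\perp\subset\Sym^2V.
\]
The algebra $A_L$ is not commutative, since its quadratic relations are
symmetric. A graded isomorphism of quadratic algebras is a linear map matching
their relations, so $A_L\cong A_{L'}$ if and only if $L$ and $L'$ are
projectively equivalent.

\begin{proposition}\label{prop.pencil}
If $\lambda=0$, then $A=A_L$ for a pencil $L$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.sym}, $R+kf$ is a $4$-dimensional subspace of $\Sym^2V$. Its
annihilator $L$ is a hyperplane in the $3$-dimensional space $R^\perp$. A common
zero $g\neq 0$ of $R^\perp$ would satisfy $g^2=0$ in the domain $S$, so there is
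none. Thus some conic in $R^\perp$ misses $Z_L$, and so $Z_L$ contains no curve.
\end{proof}

\begin{lemma}\label{lem.six}
A pencil $L$ with a smooth member is determined up to projective equivalence by
the partition of $4$ formed by the multiplicities of the points of $Z_L$. A
pencil with no smooth member is equivalent to $\langle v^2,w^2\rangle$.
\end{lemma}

\begin{proof}
Let $Q\in L$ be smooth. Restriction to $Q\cong\PP^1$ identifies $k[u,v,w]_2/kQ$
with the space of binary quartics. Hence $Z_L$ is a divisor of degree $4$ on
$Q$, and $L$ consists of all conics containing it. Smooth conics are
projectively equivalent, and the stabilizer of $Q$ acts $3$-transitively on $Q$.
This settles the case where $Z_L$ has at most three points. Otherwise $Z_L$
consists of four points, no three collinear, and all such quadruples are
projectively equivalent.

Suppose that every member is singular. By Bertini's theorem, a general member is
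smooth outside the finite set $Z_L$. So two distinct members are singular at the
same point, say $(1,0,0)$, and $L$ is spanned by two coprime forms in $v,w$.
These define a double cover $\PP^1\to\PP^1$, whose two branch points give two
independent squares in $L$.
\end{proof}

One family of algebras realizes all six possibilities.

\begin{example}\label{ex.family}
The algebra $S=S^{(\alpha,\beta,0)}$ is the graded Ore extension
$k_{-1}[x,y][z;\sigma,\delta]$, where
\[
\sigma(x)=-x,\quad\sigma(y)=-y,\quad\delta(x)=-\beta y^2,\quad
\delta(y)=-\alpha x^2.
\]
Here $\delta$ is well defined because
$\delta(x)y-x\delta(y)+\delta(y)x-y\delta(x)=0$. Graded Ore extensions preserve
the noetherian property and Artin--Schelter regularity (see \cite{LWW} and
\cite[Lemma 1.2]{RRZ}), so $S$ is a $3$-dimensional quantum polynomial algebra.
Its superpotential
\[
x(yz+zy+\alpha x^2)+y(zx+xz+\beta y^2)+z(xy+yx)
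\]
is symmetric. Hence $S$ is Calabi-Yau, and $Z(S)_2$ has basis $x^2,y^2,z^2$ by
Lemma \ref{lem.sym}. In $S$ we have
\[
(ux+vy+wz)^2=(u^2-\alpha vw)\,x^2+(v^2-\beta wu)\,y^2+w^2z^2,
\]
and the three coefficients form the dual basis of $R^\perp$.

It follows that $S^{(0,0,0)}/(x^2)=A_L$ with $L=\langle v^2,w^2\rangle$, which
has no smooth member. Similarly $S^{(1,\beta,0)}/(ax^2+by^2+z^2)=A_L$ with
\[
L=\langle u^2-vw-aw^2,\ v^2-\beta wu-bw^2\rangle.
\]
The first generator is smooth, and there is no base point with $w=0$. Setting
$w=1$ and eliminating $v$, we find that $Z_L$ has coordinate ring
\begin{equation}\label{eq.quartic}
k[u]/\big((u^2-a)^2-\beta u-b\big).
\end{equation}
For the last five algebras in Table \ref{tab}, this is the ring in the second
column. The partitions are $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$.
\end{example}

\begin{theorem}\label{thm.A}
The nine algebras in Table \ref{tab} represent the isomorphism classes of
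noncommutative conics, each exactly once.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.key} and Proposition \ref{prop.pencil}, a noncommutative conic
is isomorphic either to some $k[x,y,z]/(q)$ or to some $A_L$, and only the
former are commutative. The former are classified by the rank of $q$, and they
all occur, with $S=k[x,y,z]$. By Lemma \ref{lem.six}, the latter fall into at
most six classes. Example \ref{ex.family} realizes six inequivalent pencils.
\end{proof}

\section{Computation of $E_A$ and $C(A)$}\label{sec.EC}

The \emph{point variety} $E_A$ is the set of $p\in\PP(V^*)$ for which there is
$p'\in\PP(V^*)$ such that $p\otimes p'$ annihilates the relations of $A$. The
quadratic dual $A^!$ has a central element $f^!$ of degree $2$ with
$A^!/(f^!)=S^!$, and one sets $C(A)=A^![(f^!)^{-1}]_0$ \cite[Section 5]{SV}.

\begin{proposition}
The invariants $E_A$ and $C(A)$ are as listed in Table \ref{tab}.
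\end{proposition}

\begin{proof}
If $A$ is commutative, then $E_A$ is the reduced conic. If $A=A_L$, then
$p\otimes p'$ annihilates $L^\perp$ if and only if $pp'\in L$, so $E_A$ is the
set of lines contained in members of $L$. For $L=\langle v^2,w^2\rangle$ these
are the lines through $(1,0,0)$, which form a line in $\PP(V^*)$. If $Q\in L$ is
smooth, then lines correspond to effective divisors of degree $2$ on $Q$, and
$pp'\in L$ if and only if the two divisors add up to $Z_L$. So $E_A$ is the set
of effective divisors $D\leq Z_L$ of degree $2$. For the five partitions there
are $1,2,3,4,6$ of these.

To compute $C(A)$, we may replace $f^!$ by any central $G\in A^!_2$ with
$\dim A^!/(G)<\infty$. Indeed, $S^!$ is finite dimensional, so each of $G$ and
$f^!$ divides a power of the other. We have $A_L^!=k[u,v,w]/(L)$. Taking $G=u^2$
gives the fourth row, and taking $G=w^2$ gives \eqref{eq.quartic} in the last
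five rows. If $A=k[x,y,z]/(x^2+by^2+cz^2)$, then $A^!$ is generated by pairwise
anticommuting $u,v,w$ with $v^2=bu^2$ and $w^2=cu^2$. Taking $G=u^2$,
$X=\sqrt{-1}\,vu^{-1}$ and $Y=\sqrt{-1}\,wu^{-1}$ gives
$C(A)=k_{-1}[X,Y]/(X^2-b,Y^2-c)$, which is $M_2(k)$ when $b=c=1$.
\end{proof}

\section{Classification of the schemes $\Projn A$}

Let $A=S/(f)$ be a noncommutative conic. Denote by $\sL_A$ the full subcategory
of $\tails A$ whose objects are those isomorphic to $\cA(-n)$ for some $n\geq0$.
We first deduce from local duality that $\cA(-1)$ plays the role of the
canonical sheaf.

\begin{lemma}\label{lem.serre}
\begin{enumerate}
\item $\Hom(\cM,\cA(n))=\Hom_A(M,A(n))$ for all $M\in\grmod A$ and $n\in\ZZ$.
\item There are isomorphisms $\Hom(\cM,\cP(-1))\cong\Ext^1(\cP,\cM)^*$, natural
in $\cM\in\tails A$ and in $\cP\in\sL_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $f$ is central and $S$ is a domain, we have an exact sequence of graded
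$S$-bimodules
\begin{equation}\label{eq.ses}
0\to S(-3)\xrightarrow{\ f\ }S(-1)\to A(-1)\to0.
\end{equation}

(1) By \eqref{eq.ses}, $A$ has projective dimension $1$ over $S$, so
$H^0_\fm(A)=H^1_\fm(A)=0$ by Lemma \ref{lem.LD}. Lemma \ref{lem.AZ} now gives
the claim for free $M$. The general case follows by taking a free presentation,
since both sides are left exact.

(2) Let $M\in\grmod A$. Since $Mf=0$, we have $\uHom_S(M,S)=0$, and $f$ induces
the zero map on $\uExt^1_S(M,S)$. So the connecting map of \eqref{eq.ses} and
Lemma \ref{lem.LD} give isomorphisms of graded left $A$-modules
\[
\uHom_A(M,A(-1))\cong\uExt^1_S(M,S(-3))\cong H^2_\fm(M)^*,
\]
natural in $M$. By (1) and Lemma \ref{lem.AZ}, the component of degree $-n$
reads
\[
\Hom(\cM,\cA(-n-1))\cong\Ext^1(\cA(-n),\cM)^*.
\]
This is natural in $\cM$, because morphisms in $\tails A$ are composites of
images of module maps and their inverses. By (1), every morphism
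$\cA(-n-m)\to\cA(-n)$ is left multiplication by an element of $A_m$. Naturality
in $\cP$ is therefore exactly the left $A$-linearity above.
\end{proof}

\begin{theorem}\label{thm.Proj}
Two noncommutative conics $A$ and $A'$ are isomorphic as graded algebras if and
only if $\Projn A\cong\Projn A'$.
\end{theorem}

\begin{proof}
One implication is clear. For the other, let $\Phi:\tails A\to\tails A'$ be an
equivalence, with an isomorphism $\theta_0:\Phi\cA\to\cA'$. If $\cP\in\sL_A$ and
$\Phi\cP\in\sL_{A'}$, then Lemma \ref{lem.serre} gives
\begin{align*}
\Hom(\Phi\cM,\Phi(\cP(-1)))&\cong\Hom(\cM,\cP(-1))\cong\Ext^1(\cP,\cM)^*\\
&\cong\Ext^1(\Phi\cP,\Phi\cM)^*\cong\Hom(\Phi\cM,(\Phi\cP)(-1)).
\end{align*}
By Yoneda's lemma we obtain isomorphisms
$\eta_\cP:\Phi(\cP(-1))\to(\Phi\cP)(-1)$, natural in $\cP$. Define isomorphisms
$\theta_n:\Phi(\cA(-n))\to\cA'(-n)$ recursively by
\[
\theta_{n+1}=\theta_n(-1)\circ\eta_{\cA(-n)}.
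\]
At each stage, the existence of $\theta_n$ guarantees that $\eta_{\cA(-n)}$ is
defined.

For $a:\cA(-j)\to\cA(-i)$ with $i,j\geq0$, put
$\Psi(a)=\theta_i\circ\Phi(a)\circ\theta_j^{-1}$. Then $\Psi$ is linear and
bijective on each $\Hom$ space, and it respects composition. The naturality of
$\eta$ gives $\Psi(a(-1))=\Psi(a)(-1)$. By Lemma \ref{lem.serre}(1), we have
$A_m=\Hom(\cA(-m),\cA)$, and the product of $a\in A_m$ and $b\in A_n$ is
$a\circ b(-m)$. The same holds for $A'$, so $\Psi$ is an isomorphism of graded
algebras $A\to A'$.
\end{proof}

Theorems \ref{thm.A} and \ref{thm.Proj} together prove Theorem \ref{thm.main}.

\begin{remark}\label{rem.linear}
Suppose that $\Phi$ is not assumed to be $k$-linear. It is still additive, and
it induces an automorphism $\gamma$ of $k=\End\cA$. Whenever $\cP\in\sL_A$ and
$\Phi\cP\in\sL_{A'}$, it induces the same automorphism of $k=\End\cP$, because
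$\Hom(\cP,\cA)\neq0$. So $\Phi$ is $\gamma$-semilinear on $\Ext^1(\cP,\cM)$, and
$\xi\mapsto\gamma\circ\xi\circ\Phi^{-1}$ identifies the two dual spaces in the
proof above. That proof now yields a $\gamma$-semilinear graded isomorphism
$A\to A'$. The algebras in Table \ref{tab} are defined over $\mathbb Q$, so each
has a $\gamma$-semilinear graded automorphism. Hence $A\cong A'$ over $k$ in
this case too.
\end{remark}

\end{document}
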